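# Minimality of products of paired calibrated sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the product of any two or three paired calibrated sets is Almgren minimal, assuming only that the calibrations are bounded and measurable. Arbitrarily many further factors are allowed if they satisfy a pointwise quadratic condition. We verify this condition for the Lawlor–Morgan simplex cones, Brakke's cube cones and all area-minimizing hypercones. Hence every finite product of such cones is minimal. The proof converts a calibration into a finite linear system and compares areas by counting dimensions.

## 1. Introduction

David [Da, Remark 8.22] asked whether the product of two Almgren minimal sets is Almgren minimal. Let $S_n\subset\mathbb R^n$, $n\ge2$, be the cone over the $(n-2)$-skeleton of a regular simplex, so that $S_2=\mathbb Y$ and $S_3=\mathbb T$. Let $Q_n\subset\mathbb R^n$, $n\ge4$, be the cone over the $(n-2)$-skeleton of a cube. Lawlor and Morgan [LM] and Brakke [Br] proved these cones minimal by paired calibrations.

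### Previous results

Liang proved minimality for the product of a topologically minimal set with $\mathbb R^l$ [L1], for $\mathbb Y\times\mathbb Y$ [L2], and for the product of a paired calibrated set with a suitable smoothly calibrated hypersurface [L3].

The main theorem of [L4] treats $E\times F$, where $F$ is paired calibrated and $E\subset\mathbb R^n$ is a calibrated hypersurface meeting each flow line of its calibration at most once. The singular set of that calibration must lie in $E$ and be $\mathcal H^{n-2}$-null, and the domains must satisfy regularity conditions.

Most recently, Huang, Liang and Zhang [HLZ] proved that every product $S_m\times S_n$ of two simplex cones is minimal. They single out more factors and general paired calibrated sets as further questions. We treat both.

### New results

Let $U\subset\mathbb R^n$ be open and $0<d<n$. A *$d$-set* is a relatively closed, countably $\mathcal H^d$-rectifiable set $E\subset U$ of locally finite $\mathcal H^d$ measure. It is *reduced* if it is the support in $U$ of $\mathcal H^d\llcorner E$.

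**Definition 1.1.** A reduced $(n-1)$-set $E\subset U$ is *paired calibrated* if there are a partition of $U\setminus E$ into open sets $D_0,\dots,D_k$ and fields $v_0,\dots,v_k\in L^\infty(U;\mathbb R^n)$ with
$$
\operatorname{div}v_i=0,\qquad |v_i-v_l|\le1\ \text{ a.e.},\qquad \operatorname{div}\Big(\sum_i1_{D_i}v_i\Big)=\mathcal H^{n-1}\llcorner E. \tag{1.1}
$$

Divergences are distributional. For smooth fields, the last condition says that $v_i-v_l$ is the unit normal pointing into $D_i$ along the interface of $D_i$ and $D_l$, and that these interfaces fill almost all of $E$. The definition includes the paired calibrated sets in the main theorem of [L4] (Remark 2.3).

**Definition 1.2.** A *test family* is a finite family $(w_i)$ in a Euclidean space with $\sum_iw_i=0$ and $|\sum_{i\in J}w_i|\le1$ for every index set $J$. A tuple $(v_0,\dots,v_k)$ of vectors of diameter at most $1$ is *tame* if
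$$\Big\|\sum_iw_iv_i^T\Big\|^2\le2\quad\text{for every test family }(w_i),$$
where $\|\cdot\|$ is the Hilbert–Schmidt norm. A paired calibration is tame if $(v_i(x))_i$ is tame for a.e. $x$.

We prove *homological minimality*, which is defined in Section 2 and implies Almgren minimality. All open sets below are arbitrary.

**Theorem A.** *Let $E_j\subset U_j$, $1\le j\le m$, be paired calibrated sets. Suppose that all but at most three of them have a tame paired calibration. Then $E_1\times\dots\times E_m$ is homologically minimal in $U_1\times\dots\times U_m$. In particular, the product of any two or three paired calibrated sets is Almgren minimal.*

**Corollary B.** *Every finite product of simplex cones $S_n$, cube cones $Q_n$ and area-minimizing hypercones (conical boundaries of perimeter-minimizing sets) is an Almgren minimal cone.*

Examples are $\mathbb Y^m$ and $\mathbb T^m$ for every $m$, $\mathbb Y\times Q_4$, and $Q_4\times Q_4$. The hypercones need not be homogeneous or have isolated singularities.

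The calibrated factor in [L4] need not separate its domain, so we treat it separately. Call a reduced $(n-1)$-set $E\subset U$ *flow calibrated* if:

1. There is a locally integral current $T$ in $U$ with $\partial T=0$ and $\|T\|=\mathcal H^{n-1}\llcorner E$.
2. Off a relatively closed $\mathcal H^{n-1}$-null set $S\subset U$, there is a divergence-free $C^1$ field $v$ with $0<|v|\le1$ that is a.e. the oriented unit normal of $T$.
3. Each orbit of $v$ meets $E$ in at most one point.

The sets of Liang's class $C_1(\beta,w,U)$ have these properties, with $w=\iota_v\,dx$.

**Theorem C.** *If $E\subset U$ is flow calibrated and $F\subset V$ is a reduced homologically minimal set of any dimension and codimension, then $E\times F$ is homologically minimal in $U\times V$.*

Together with the case $m=1$ of Theorem A, this contains the main theorem of [L4]. It removes the hypotheses $S\subset E$ and $\mathcal H^{n-2}(S)=0$ and all conditions on the domains. It can be iterated, and $F$ can be any product from Theorem A.

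We do not settle David's question for arbitrary minimal sets, nor the case of four or more non-tame factors. Tameness is used only in the finite-dimensional inequality of Proposition 3.2.

### Method

We discretize the flows of the calibrating fields and write a generic linear equation at each lattice point. Let $X$ be the tensor product of the resulting solution spaces, and restrict $X$ to the lattice points adjacent to a competitor $A$. Topology bounds the normalized dimension of this restriction from below by the area of the product. Elimination bounds it from above by the area of $A$, weighted by a mixed volume that we show is at most $1$.

Several ingredients come from elsewhere. Counting small lattice simplices is suggested by Mirzakhani and Vondrák [MV]. The discretization is that of Lax [Lax]. Detecting disjoint paths by generic transfer matrices is standard in network coding [KM]. The elimination adapts Canny–Emiris [CE] and Pedersen–Sturmfels [PS]. Section 6 uses Liang's projection along flow lines [L4].

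## 2. Competitors

Homology is singular homology with real coefficients. For a set, $|\cdot|$ denotes Lebesgue measure.

Let $E\subset U\subset\mathbb R^n$ be a $d$-set and $C\subset U$ compact. A $d$-set $A$ is a *competitor for $E$ in $C$* if $A\setminus C=E\setminus C$ and the map induced by inclusion
$$H_{n-d}\big(U\setminus A,\ U\setminus(E\cup C)\big)\longrightarrow H_{n-d}(U,\ U\setminus E) \tag{2.1}$$
is zero. This property persists when $C$ is enlarged. We call $E$ *homologically minimal* if $\mathcal H^d(E\cap C)\le\mathcal H^d(A\cap C)$ for all such $A$ and $C$.

*Almgren minimality* is the same inequality for $A=\varphi_1(E)$. Here $\varphi_t:U\to U$ is a homotopy with $\varphi_0=\mathrm{id}$, $\varphi_1$ Lipschitz, $\varphi_t=\mathrm{id}$ off $C$, and $\varphi_t(C)\subset C$.

**Lemma 2.1.** *Such a set $A=\varphi_1(E)$ is a competitor for $E$ in $C$. Hence homological minimality implies Almgren minimality.*

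*Proof.* The set $A=(E\setminus C)\cup\varphi_1(E\cap C)$ is a $d$-set. Let $Z$ be the complement of $U$ in the sphere $\mathbb R^n\cup\{\infty\}$. Alexander duality for compact pairs [Sp, §6.2] is natural under inclusions. It identifies (2.1) with the restriction map in Čech cohomology
$$\check H^d(E\cup C\cup Z,\ A\cup Z)\to\check H^d(E\cup Z,\ Z).$$
Extended by the identity on $Z$, the maps $\varphi_t$ homotope this inclusion of pairs to a map with image in $A\cup Z$. So the restriction map is zero. ∎

**Lemma 2.2.** *If $E$ is a $d$-set and $F$ is a reduced Almgren minimal $e$-set, then $E\times F$ is a $(d+e)$-set and*
$$\mathcal H^{d+e}\llcorner(E\times F)=(\mathcal H^d\llcorner E)\times(\mathcal H^e\llcorner F).$$

*Proof.* For Borel parts of $E$ contained in Lipschitz images of bounded subsets of $\mathbb R^d$, this is [Fe, 3.2.23]. It remains to show that $Z\times F$ is null when $\mathcal H^d(Z)=0$.

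The varifold of $F$ is stationary. The monotonicity formula [Si, §17] gives $\mathcal H^e(F\cap B(x,r))\ge cr^e$ for balls in the domain centered on $F$. Hence each compact part of $F$ is covered by $O(r^{-e})$ balls of radius $r$. Cover $Z$ by balls of radii $r_\alpha$ with $\sum r_\alpha^d$ small, and use $r=r_\alpha$ over the $\alpha$-th ball. ∎

**Remark 2.3.** Let $F\in PC(\mathfrak o,\nu)$ be as in the main theorem of [L4], with ambient dimension $n$. Subtract one of its fields from all of them and divide by $M(\nu)$. The resulting fields are bounded. By [L4, Theorem 3.4 and its proof] and Gauss–Green, they satisfy (1.1) off a closed $\mathcal H^{n-1}$-null set. A compact $\mathcal H^{n-1}$-null set has cutoff functions $0\le\chi\le1$, equal to $1$ near it, with supports shrinking to it and $\int|\nabla\chi|\to0$. Thus (1.1) holds in the whole domain.

## 3. Mixed volumes

By convexity, every test family satisfies
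$$\Big|\sum_ic_iw_i\Big|\le\max_ic_i-\min_ic_i\qquad(c_i\in\mathbb R). \tag{3.1}$$
The tame tuples form a closed convex set, invariant under common translations.

**Lemma 3.1.** *A tuple of diameter at most $1$ is tame if (a) its affine span has dimension at most $3$, or (b) it consists of the vertices of a regular simplex of edge length $1$.*

*Proof.* Put $M=\sum w_iv_i^T$. Since $\sum w_i=0$,
$$\|M\|^2=\tfrac12\sum_{i,l}\big(1-|v_i-v_l|^2\big)\,w_i\cdot w_l. \tag{3.2}$$

(a) The rank of $M$ is at most $3$. Projecting the $w_i$ onto its range does not change $M$, so we may assume $w_i\in\mathbb R^3$. Averaging $\sum_i(w_i\cdot u)_+\le1$ over unit vectors $u\in\mathbb R^3$ gives $\sum|w_i|\le4$. By (3.1) and (3.2), $\|M\|^2\le\frac12\sum|w_i|\le2$.

(b) With independent uniform signs $\theta_i$, we have $\|M\|^2=\frac12\sum|w_i|^2=\frac12\mathbb E|\sum\theta_iw_i|^2\le2$. ∎

For polytopes $L_1,\dots,L_m\subset\mathbb R^m$, let $\mathrm{MV}(L_1,\dots,L_m)$ be the coefficient of $\lambda_1\cdots\lambda_m$ in $|\sum\lambda_jL_j|$. We use two standard facts [Sc, Chapter 5].

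- Given $L_2,\dots,L_m$, there are finitely many vectors $\nu_\alpha$ with sum zero such that $\mathrm{MV}(K,L_2,\dots,L_m)=\sum_\alpha\max_{x\in K}x\cdot\nu_\alpha$ for all $K$.
- For a unit vector $u$, $\mathrm{MV}([0,u],L_2,\dots,L_m)$ equals the value of $\mathrm{MV}$, computed in $u^\perp$, on the projections of $L_2,\dots,L_m$.

**Proposition 3.2.** *For $1\le j\le m$, let $K_j\subset\mathbb R^{n_j}$ be the convex hull of a tuple of diameter at most $1$. Suppose that all but at most three of the tuples are tame. For all linear maps $a_j:\mathbb R^{n_j}\to\mathbb R^m$,*
$$\mathrm{MV}(a_1K_1,\dots,a_mK_m)\le\det\Big(\sum_ja_ja_j^T\Big)^{1/2}.$$

*Proof.* We use induction on $m$. The case $m=1$ is the diameter bound.

We may assume that the first tuple $(v_i)$ is tame. For $m\ge4$, renumber. For $m\le3$, project it onto $(\ker a_1)^\perp$ and use Lemma 3.1(a).

Put $Q=\varepsilon I+\sum_{j\ge2}a_ja_j^T$ and replace each $a_j$ by $Q^{-1/2}a_j$. Since $\varepsilon>0$ is arbitrary, it suffices to prove
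$$\mathrm{MV}(a_1K_1,\dots,a_mK_m)\le\det(I+a_1a_1^T)^{1/2}\quad\text{when}\quad\sum_{j\ge2}a_ja_j^T\le I.$$

Let $\nu_\alpha$ be the vectors associated with $a_2K_2,\dots,a_mK_m$. The two facts above and the induction hypothesis give $\sum_\alpha(\nu_\alpha\cdot u)_+\le1$ for every unit vector $u$. So $(\nu_\alpha)$ is a test family. Assign each $\alpha$ to an index $i$ maximizing $a_1v_i\cdot\nu_\alpha$, and let $w_i$ be the sum of the vectors assigned to $i$. Then $(w_i)$ is a test family and $\mathrm{MV}=\sum_i a_1v_i\cdot w_i$.

The matrix $M=\sum w_iv_i^T$ has $\|M\|^2\le2$, and its operator norm is at most $1$ by (3.1). Let $s_1\ge s_2\ge\cdots$ be the singular values of $a_1$, and let $\mu_l$ be the diagonal entries of $M$ in the corresponding bases. Then
$$\mathrm{MV}=\sum s_l\mu_l,\qquad|\mu_l|\le1,\qquad\sum\mu_l^2\le2.$$

Put $q=\sum s_l^2$. If $s_1^2\le q/2$, then $\sum s_l^4\le q^2/2$, and
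$$\mathrm{MV}^2\le2q\le1+q+\tfrac14q^2\le1+q+\sum_{l<l'}s_l^2s_{l'}^2\le\prod(1+s_l^2).$$
Otherwise $s'=(q-s_1^2)^{1/2}\le s_1$. With $x=|\mu_1|\le1$ and $\sqrt{2-x^2}\le2-x$, we get
$$\mathrm{MV}\le s_1x+s'(2-x)\le s_1+s'\le\sqrt{(1+s_1^2)(1+s'^2)}\le\prod(1+s_l^2)^{1/2}.\qquad∎$$

The next lemma is the mixed subdivision argument of [CE, PS], in the form we need.

**Lemma 3.3.** *Let $q_{ji}\in\mathbb R^m$ for $1\le j\le m$ and $0\le i\le k_j$. Put $L_j=\operatorname{conv}\{q_{ji}\}_i$ and $L=\sum L_j$, and let $\theta>0$. There are numbers $\omega_{ji}$, a continuous function $\psi:\mathbb R^m\to\mathbb R$, and a finite disjoint union $Y\subset L$ of compact polytopes such that:*

1. *$|L|-|Y|<\mathrm{MV}(L_1,\dots,L_m)+\theta$.*
2. *Each polytope of $Y$ has a label $(j,i)$ such that, for every $p$ in it and every $l\ne i$,*
$$p':=p+q_{jl}-q_{ji}\in L,\qquad\psi(p')-\omega_{jl}<\psi(p)-\omega_{ji}. \tag{3.3}$$

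*Proof.* If $|L|=0$, take $Y=\emptyset$. Otherwise, for $\xi\in\mathbb R^m$, let $J_j(\xi)$ be the set of $i$ minimizing $\omega_{ji}-\xi\cdot q_{ji}$. Choose $\omega$ so that $\sum_j(\#J_j(\xi)-1)\le m$ for every $\xi$. This only requires avoiding finitely many proper linear subspaces.

Let $\hat L_j=\operatorname{conv}\{(q_{ji},\omega_{ji})\}_i\subset\mathbb R^{m+1}$. The lower boundary of $\sum\hat L_j$ is the graph of a convex piecewise affine function $\psi$ on $L$, which we extend continuously. Its $m$-dimensional cell of gradient $\xi$ is
$$\sum_j\operatorname{conv}\{q_{ji}:i\in J_j(\xi)\}.$$
By the choice of $\omega$, this is a direct sum of simplices. Either every $J_j(\xi)$ has two elements, in which case we call the cell mixed, or some $J_j(\xi)$ is a singleton.

Scaling each $\hat L_j$ by $\lambda_j>0$ preserves the sets $J_j(\xi)$ and multiplies the volume of the cell by $\prod\lambda_j^{\#J_j(\xi)-1}$. So the mixed cells have total volume $\mathrm{MV}(L_1,\dots,L_m)$.

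Label each other cell by some $(j,i)$ with $J_j(\xi)=\{i\}$. For $p$ in this cell, $(p,\psi(p))\in(q_{ji},\omega_{ji})+\sum_{j'\ne j}\hat L_{j'}$. Replacing the first summand by $(q_{jl},\omega_{jl})$ gives (3.3) with a weak inequality.

Suppose equality holds at an interior point $p$. Then an affine function of gradient $\xi$ touches the convex function $\psi$ from above at $p'$, so $\nabla\psi(p')=\xi$. Hence $\psi(p')-\psi(p)=\xi\cdot(p'-p)$. This says that $l\in J_j(\xi)$, a contradiction. We obtain $Y$ by slightly shrinking the non-mixed cells. ∎

## 4. Proof of Theorem A

### 4.1. Preliminary choices

Let $U_j\subset\mathbb R^{n_j}$, and put
$$U=\prod U_j,\qquad E=\prod E_j,\qquad N=\sum n_j,\qquad d=N-m.$$
Denote the phases and fields of $E_j$ by $D_{ji}$ and $v_{ji}$, $0\le i\le k_j$. Subtracting $v_{j0}$, we assume $v_{j0}=0$ and $|v_{ji}|\le1$.

Put $\mu_j=\mathcal H^{n_j-1}\llcorner E_j$. We use that $E$ is a $d$-set with $\mathcal H^d\llcorner E=\prod\mu_j$. For $m=1$ this is trivial. Once that case is proved, Lemmas 2.1 and 2.2 give it for all $m$.

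Let $A$ be a competitor for $E$ in $C$. We may assume $C=\prod C_j$. Choose open sets $C_j\subset\Omega_j\Subset U_j$ with $|\partial\Omega_j|=\mu_j(\partial\Omega_j)=0$, and put $\Omega=\prod\Omega_j$. Then $\mathcal H^d(A\cap\partial\Omega)=0$. Since $A=E$ off $C$, it suffices to show
$$\prod_j\mu_j(\Omega_j)\le\mathcal H^d(A\cap\Omega). \tag{4.1}$$

Fix $\varepsilon>0$. Choose finitely many disjoint compact sets $G_\alpha\subset A\cap\Omega$, each contained in an embedded $C^1$ manifold of dimension $d$, whose union omits less than $\varepsilon$ of the measure of $A\cap\Omega$.

Let $\eta_j$ be a standard mollifier on $\mathbb R^{n_j}$ at scale $\sigma$, and put $u_{ji}=1_{D_{ji}}*\eta_j$. As $\sigma\to0$, (1.1) gives
$$\sum_iv_{ji}\cdot\nabla u_{ji}=\operatorname{div}\sum_iu_{ji}v_{ji}\longrightarrow\mu_j$$
in distributions. Since $U_j\cap\partial D_{ji}\subset E_j$, the perimeter measure of $D_{ji}$ is at most $\mu_j$ [Fe, 4.5.6, 4.5.11]. So the left side is bounded in absolute value by $k_j\,\mu_j*\eta_j$. As $\mu_j(\partial\Omega_j)=0$, for small $\sigma$ we have
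$$\int_{\Omega_j}\sum_iv_{ji}\cdot\nabla u_{ji}>\mu_j(\Omega_j)-\varepsilon. \tag{4.2}$$

Let $y=(y_1,\dots,y_m)$ be a random vector with density $\eta=\prod\eta_j$. Let $\Omega^\sigma$ be the product of the closed $2\sigma$-neighborhoods of the $\Omega_j$. Fix $\sigma$ so small that (4.2) holds and:

- $\Omega^\sigma\subset U$ and $\operatorname{dist}(C_j,\partial\Omega_j)>2\sigma$;
- $G_\alpha-y\subset\Omega$ for all $\alpha$ and all $y\in\operatorname{spt}\eta$;
- the remainder $A_0=(A\cap\Omega^\sigma)\setminus\bigcup G_\alpha$ has $\mathcal H^d(A_0)<\varepsilon$.

Finally, mollify the fields, at a scale so small that (4.2) persists. They are now smooth and divergence free near $\overline\Omega_j$. By convexity, the diameter bounds and the assumed tameness hold at every point. We will not use the last identity in (1.1) again.

From now on, $h>0$ is a small parameter tending to $0$.

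### 4.2. The linear system

Put
$$P_j=h^2\mathbb Z^{n_j}\cap\Omega_j,\qquad P_j^\circ=\{a\in P_j:\operatorname{dist}(a,\partial\Omega_j)>2h\},\qquad P=\prod P_j.$$

**Lemma 4.1.** *There are injections $\Phi_{ji}$ from subsets of $P_j$ into $P_j$, whose domains and ranges contain $P_j^\circ$, such that $\Phi_{j0}=\mathrm{id}_{P_j}$ and, uniformly,*
$$\Phi_{ji}a=a+hv_{ji}(a)+O(h^2). \tag{4.3}$$

*Proof.* Let $\phi$ be the time-$h$ flow of $v_{ji}$, and let $\square_a$ be the cube of side $h^2$ centered at $a$. Since $\phi$ preserves volume, the matrix $\big(|\phi(\square_a)\cap\square_b|/|\square_a|\big)_{a,b\in P_j}$ has row and column sums at most $1$. The sums indexed by $P_j^\circ$ equal $1$.

By the substochastic form of Birkhoff's theorem, this matrix is a convex combination of partial permutation matrices. Any of them with positive weight has the required properties. ∎

Choose real numbers $t_{jai}$, indexed by $j$, $a\in P_j$ and $0\le i\le k_j$, that are algebraically independent over $\mathbb Q$. We use the following *specialization principle*: a rational function over $\mathbb Q$ that is defined and nonzero at some real point is also defined and nonzero at $(t_{jai})$.

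Define $\Lambda_j:\mathbb R^{P_j}\to\mathbb R^{P_j}$ by
$$(\Lambda_jg)(a)=\sum_it_{jai}\,g(\Phi_{ji}a),$$
omitting undefined terms. This operator specializes to the identity, so it has an inverse matrix $\Gamma_j$. Put
$$X_j=\{g:\Lambda_jg=0\text{ on }P_j^\circ\},\qquad X=X_1\otimes\dots\otimes X_m\subset\mathbb R^P.$$
Let $\Phi_{jl}$ act on $P$ through the $j$-th coordinate. Every $g\in X$ satisfies
$$\sum_lt_{ja_jl}\,g(\Phi_{jl}a)=0\qquad(a\in P,\ a_j\in P_j^\circ). \tag{4.4}$$

For $b\in P$, let $\operatorname{St}(b)$ be the union of all products of segments $\prod_j[a_j,b_j]$ such that each $b_j$ equals $\Phi_{ji_j}a_j$ for some $i_j$. It consists of at most $\prod(k_j+1)$ boxes of dimension at most $m$, with sides at most $2h$. For $G\subset\mathbb R^N$, put
$$\operatorname{Hit}(G)=\{b\in P:\operatorname{St}(b)\cap G\ne\emptyset\},\qquad\rho_h(G)=h^{2N-m}\dim X|_{\operatorname{Hit}(G)}.$$
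Here $X|_R$ is the space of restrictions to $R$ of elements of $X$. The set function $\rho_h$ is monotone and finitely subadditive.

### 4.3. The lower bound

**Proposition 4.2.** $\displaystyle\liminf_{h\to0}\mathbb E\,\rho_h(A-y)\ge\prod_j\big(\mu_j(\Omega_j)-\varepsilon\big)_+.$

*Proof.* Almost surely $P_j+y_j$ misses $E_j$ for every $j$. Fix such a $y$, and put $\chi_{ji}(a)=1_{D_{ji}}(a+y_j)$.

*Step 1: disjoint paths.* For $i\ge1$, the partial injection $\Phi_{ji}$ splits $P_j$ into cycles and maximal paths $o,\Phi_{ji}o,\dots,s$. The endpoints of these paths lie outside $P_j^\circ$. Consider the paths with $\chi_{ji}(o)=0$ and $\chi_{ji}(s)=1$. Let $O_{ji}$ be the set of their initial points and $I_{ji}$ the set of their final points.

The square submatrix $\Gamma_j[O_{ji},I_{ji}]$ is invertible. Indeed, specialize $t_{ja0}=1$, $t_{jai}=-\frac12$, and the other coefficients of $\Lambda_j$ to $0$. Then $\Gamma_j(o,s)=\sum_{l\ge0}2^{-l}1_{\{\Phi_{ji}^lo=s\}}$. Indexed by paths, the submatrix becomes diagonal with nonzero diagonal entries.

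For fixed $j$ the sets $I_{ji}$ are disjoint. Let $I_j$ be their union. Telescoping along paths and cycles gives
$$\#I_j\ge\sum_i\sum_{a\in\operatorname{dom}\Phi_{ji}}\big(\chi_{ji}(\Phi_{ji}a)-\chi_{ji}(a)\big).$$
We have $\mathbb E\chi_{ji}(a)=u_{ji}(a)$. By (4.3), convergence of Riemann sums and (4.2),
$$\liminf_{h\to0}h^{2n_j-1}\,\mathbb E\,\#I_j\ge\big(\mu_j(\Omega_j)-\varepsilon\big)_+.$$
The variables $\#I_j$ are independent. It therefore suffices to prove
$$\dim X|_{\operatorname{Hit}(A-y)}\ge\prod_j\#I_j. \tag{4.5}$$

*Step 2: relative cycles.* For $o,s\in P_j\setminus P_j^\circ$, define a real $1$-chain in $U_j$ by
$$z_j(o,s)=\sum_i\sum_{a\in\operatorname{dom}\Phi_{ji}}\Gamma_j(o,a)\,t_{jai}\,\Gamma_j(\Phi_{ji}a,s)\,[a+y_j,\ \Phi_{ji}a+y_j].$$
The coefficient of $[b+y_j]$ in its boundary is
$$(\Gamma_j\Lambda_j)(o,b)\,\Gamma_j(b,s)-\Gamma_j(o,b)\,(\Lambda_j\Gamma_j)(b,s).$$
Hence
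$$\partial z_j(o,s)=\Gamma_j(o,s)\big([o+y_j]-[s+y_j]\big). \tag{4.6}$$
Both points lie outside $E_j\cup C_j$.

*Step 3: injectivity.* Given numbers $c_s$ for $s\in\prod I_j$, the function
$$g(b)=\sum_sc_s\prod_j\Gamma_j(b_j,s_j)$$
belongs to $X$. Suppose that $g$ vanishes on $\operatorname{Hit}(A-y)$. We show that $c=0$, which proves (4.5).

Fix $i_1,\dots,i_m\ge1$ and $o\in\prod O_{ji_j}$. Consider the $m$-chain
$$Z=\sum_sc_s\,z_1(o_1,s_1)\times\dots\times z_m(o_m,s_m).$$
By (4.6), its boundary lies in $U\setminus(E\cup C)$. Expand the products and sum over $s$ first. This writes $Z$ as a combination of boxes, each lying in some $\operatorname{St}(b)+y$ and having $g(b)$ as a factor of its coefficient. Every box that meets $A$ therefore has coefficient zero. So $Z$ is a chain in $U\setminus A$. By (2.1), its class in $H_m(U,U\setminus E)$ vanishes.

The function $1_{D_{ji_j}}$ is locally constant on $U_j\setminus E_j$, so its coboundary is a class in $H^1(U_j,U_j\setminus E_j)$. The cross product of these classes lies in $H^m(U,U\setminus E)$. Evaluate it on $Z$, using (4.6) and $\chi_{ji_j}(o_j)=0$. Up to sign, this gives
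$$0=\sum_{s\in\prod I_{ji_j}}c_s\prod_j\Gamma_j(o_j,s_j).$$
This holds for every $o\in\prod O_{ji_j}$, and $\bigotimes_j\Gamma_j[O_{ji_j},I_{ji_j}]$ is invertible. Thus $c$ vanishes on each block $\prod I_{ji_j}$, and so $c=0$. ∎

### 4.4. The upper bound

**Proposition 4.3.** *If $G\subset\Omega$ is a compact subset of an embedded $d$-dimensional $C^1$ manifold $\Sigma$, then $\limsup_{h\to0}\rho_h(G)\le\mathcal H^d(G)$.*

*Proof.* Fix $\theta>0$. We can cut $G$ into finitely many arbitrarily small compact pieces with null overlaps. By subadditivity and compactness, it suffices to find, for each $x_0\in\Sigma\cap\Omega$, a radius $r>0$ such that
$$\limsup_{h\to0}\rho_h(G)\le(1+\theta)\mathcal H^d(G)\quad\text{for all compact }G\subset\Sigma\cap B(x_0,r).$$

*Step 1: normal coordinates.* Write $x=(x',x'')$ according to the tangent and normal spaces of $\Sigma$ at $x_0$. Let $\pi x=x''\in\mathbb R^m$. Near $x_0$, $\Sigma$ is the graph of a globally Lipschitz $C^1$ map $\gamma$ with $D\gamma(x_0')=0$. Put
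$$p(x)=\frac{x''-\gamma(x')}{h},\qquad q_{ji}=\pi\,v_{ji}(x_{0,j}),$$
where $\mathbb R^{n_j}$ is viewed as a subspace of $\mathbb R^N$.

Apply Lemma 3.3 to the $q_{ji}$. The restrictions $a_j$ of $\pi$ to $\mathbb R^{n_j}$ satisfy $\sum a_ja_j^T=I$, so Proposition 3.2 gives $\mathrm{MV}(L_1,\dots,L_m)\le1$.

Let $L^\kappa$ be the open $\kappa$-neighborhood of $L$. Choose $\kappa>0$ so small that
$$|L^\kappa|-|Y|<1+\theta, \tag{4.7}$$
and that the strict inequality in (3.3) survives moving $p'$ by less than $\kappa$. The latter is possible because $Y$ is compact.

*Step 2: unknowns and equations.* Let $G'=\{x':x\in G\}$, and put
$$R=\{b\in P:\operatorname{dist}(b',G')<(2m+5)h,\ p(b)\in L^\kappa\},$$
$$R_0=\{b\in P:\operatorname{dist}(b',G')<h,\ p(b)\in Y\}\subset R.$$
These points lie within $O(h)$ of $G$. In this step, $o(1)$ denotes an error that tends to zero uniformly as $r,h\to0$. We take $r$, and then $h$, so small that these errors are less than $\kappa$ and that all lattice points involved lie in $\prod P_j^\circ$.

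If $x\in\operatorname{St}(b)\cap G$, then $|b-x|\le2mh$ and $p(x)=0$. By (4.3),
$$p(b)=\sum_js_jq_{ji_j}+o(1)\quad\text{for some }s_j\in[0,1]\text{ and some }i_j.$$
Since $0=q_{j0}\in L_j$, the sum lies in $L$. Hence $\operatorname{Hit}(G)\subset R$.

Now let $b\in R_0$, and let $(j,i)$ be the label of the polytope containing $p(b)$. Assign to $b$ the equation (4.4) with index $j$ at the point $a=\Phi_{ji}^{-1}b$. It involves the points $b^l=\Phi_{jl}a$, which satisfy
$$b^i=b,\qquad|b^l-b|\le4h,\qquad p(b^l)=p(b)+q_{jl}-q_{ji}+o(1).$$
Thus every $b^l$ lies in $R$, and
$$e_l:=\big(\omega_{jl}-\psi(p(b^l))\big)-\big(\omega_{ji}-\psi(p(b))\big)>0\quad(l\ne i),\qquad e_i=0.$$

*Step 3: independence.* These $\#R_0$ equations are linearly independent. To see this, take their coefficient submatrix with columns in $R_0$, and specialize $t_{jal}=\tau^{\omega_{jl}}$ with $\tau>0$. Multiply each column $c$ by $\tau^{-\psi(p(c))}$. Multiply each row $b$, with label $(j,i)$, by $\tau^{\psi(p(b))-\omega_{ji}}$.

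The $l$-th term of row $b$ now has coefficient $\tau^{e_l}$. So the matrix tends to the identity as $\tau\to0$. By the specialization principle, the original submatrix is invertible. Consequently
$$\dim X|_{\operatorname{Hit}(G)}\le\dim X|_R\le\#R-\#R_0.$$

*Step 4: counting.* The map $x\mapsto(x',p(x))$ multiplies volume by $h^{-m}$. On a lattice cube of side $h^2$, $x'$ varies by $O(h^2)$ and $p$ varies by $O(h)$. Since $G'$ is compact and $L^\kappa$ and $Y$ have null boundaries,
$$\limsup h^{2N-m}\#R\le|G'|\,|L^\kappa|,\qquad\liminf h^{2N-m}\#R_0\ge|G'|\,|Y|.$$
The claim follows from (4.7) and $|G'|\le\mathcal H^d(G)$. ∎

### 4.5. Conclusion

In this subsection, $c$ denotes constants depending only on $N$ and the $k_j$. Cover the remainder $A_0$ by balls $B(x_\beta,r_\beta)$ with $r_\beta<h$ and $\sum r_\beta^d\le c\varepsilon$.

The set of $y$ for which $\operatorname{St}(b)+y$ meets $B(x_\beta,r_\beta)$ has volume at most $ch^mr_\beta^d$. It lies in $B(x_\beta-b,(2m+1)h)$. Hence
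$$\mathbb E\,\#\operatorname{Hit}(A_0-y)\le\sum_\beta ch^mr_\beta^d\sum_{b\in P}\ \sup_{B(x_\beta-b,(2m+1)h)}\eta.$$
Since $\eta$ is a smooth compactly supported probability density, the inner sum is at most $2h^{-2N}$ for small $h$, uniformly in $x_\beta$. Thus $\mathbb E\,\rho_h(A_0-y)\le c\varepsilon$.

All the sets $\operatorname{St}(b)+y$ lie in $\Omega^\sigma$, so
$$\rho_h(A-y)\le\rho_h(A_0-y)+\sum_\alpha\rho_h(G_\alpha-y).$$
An $O(h)$-neighborhood of $G_\alpha$ has volume $O(h^m)$. Hence $\rho_h(G_\alpha-y)$ is bounded uniformly in $h$ and $y$. Proposition 4.2, Proposition 4.3 applied to each $G_\alpha-y$, and the reverse Fatou lemma give
$$\prod_j\big(\mu_j(\Omega_j)-\varepsilon\big)_+\le c\varepsilon+\sum_\alpha\mathcal H^d(G_\alpha)\le c\varepsilon+\mathcal H^d(A\cap\Omega).$$
Letting $\varepsilon\to0$ proves (4.1) and Theorem A. ∎

## 5. Proof of Corollary B

We give a tame paired calibration for each type of factor.

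### 5.1. Simplex cones

Following [LM], let $v_0,\dots,v_n$ be the vertices of a centered regular simplex of edge length $1$. Put $D_i=\{x:x\cdot v_i>x\cdot v_l\text{ for all }l\ne i\}$. The complement of these sets is a copy of $S_n$. The constant fields $v_i$ satisfy (1.1), and they are tame by Lemma 3.1(b).

### 5.2. Area-minimizing boundaries

Let $u$ be the indicator function of a set that minimizes perimeter under compactly supported changes in $U$. Let $E=\operatorname{spt}|Du|$. By the standard density estimates [Ma, Chapter 16], $E$ is a reduced $(n-1)$-set and $|Du|=\mathcal H^{n-1}\llcorner E$. Moreover, $U\setminus E$ splits into open sets $D_0,D_1$ with $u=1_{D_1}$ a.e.

By the coarea formula, $u$ minimizes total variation under compactly supported perturbations. For $\phi,\psi\in C_c^\infty(U)$, the function $u+s(\phi-\psi u)$ has derivative
$$(1-s\psi)Du+s(\nabla\phi-u\nabla\psi)\,dx.$$
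Comparing total variations for small $s$ of both signs gives
$$\Big|\int\psi\,d|Du|\Big|\le\int|\nabla\phi-u\nabla\psi|\,dx.$$
By Hahn–Banach, there is $v\in L^\infty$ with $|v|\le1$ and $\int v\cdot(\nabla\phi-u\nabla\psi)=\int\psi\,d|Du|$ for all $\phi,\psi$. So $(0,v)$ satisfies (1.1). It is tame by Lemma 3.1(a).

### 5.3. Cube cones

Brakke [Br] proved that $Q_n$ has a paired calibration. To check tameness we use an explicit one. Define an increasing $C^1$ function on $[-1,1]$, with exact decimal coefficients, by
$$f(t)=\begin{cases}0.705+0.535t-0.185t^2-0.055t^3,&t\ge0,\\ 0.705+0.535t+0.1t^2,&t\le0.\end{cases}$$
Then $f(-1)=0.27$, $f(1)=1$ and $f'(1)=0$. Put $g=f'$ on $(-1,1]$ and $g(-1)=0$, and let
$$\lambda(t)=\tfrac56g(t)+\tfrac14\big(1-tf(t)\big)\ge0.$$

**Lemma 5.1.** *On $[-1,1]$,*
$$\lambda^2\le\tfrac12,\qquad f^2+\lambda^2\le1,\qquad\big(f(t)+f(-t)\big)^2+\big(\lambda(t)-\lambda(-t)\big)^2\le2.$$

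*Proof.* For $t=1-s$ with $0\le s\le1$,
$$f=1-0.35s^2+0.055s^3,\qquad\lambda=\tfrac56s-0.05s^2-0.10125s^3+0.01375s^4.$$
Here $\lambda$ increases with $s$ and stays below $0.696$. Expanding and rounding coefficients down,
$$1-f^2-\lambda^2\ge s^2\big(0.0055-0.0267s+0.0437s^2+0.0054s^3-0.012s^4+0.0027s^5-0.0002s^6\big).$$
The bracket is at least $0.0055-0.0267s+0.0371s^2$, which has negative discriminant and so is positive.

For $t=-s$ with $0\le s\le1$, we have $0<f\le0.705$ and
$$\lambda\le\tfrac56(0.535-0.2s)+\tfrac14(1+0.705s)<0.706<1/\sqrt2.$$
This proves the first two inequalities.

For $0\le t<1$,
$$f(t)+f(-t)=1.41-0.085t^2-0.055t^3,$$
$$\lambda(-t)-\lambda(t)=\tfrac{593}{1200}t+0.1375t^2-0.02125t^3-0.01375t^4.$$
Expand the sum of their squares, drop the negative terms and round up. The result is
$$1.9881+0.0046t^2+0.0052t^4+0.0006t^7+0.0002t^8<2.$$
At $t=1$ the sum of squares is $1.27^2+0.3175^2<2$. ∎

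Let $n\ge4$. Index the phases by $a\in\{\pm1,\dots,\pm n\}$, with $e_{-a}=-e_a$ and
$$D_a=\{x:x\cdot e_a>x\cdot e_b\text{ for all }b\ne a\}.$$
For $x\ne0$, put $t=x/\|x\|_\infty$ and $t_a=t\cdot e_a$. Write $f_a,g_a,\lambda_a$ for the values of $f,g,\lambda$ at $t_a$. Define
$$v_a=\frac{y_a}{\sqrt2},\qquad y_a=f_ae_a-\frac{g_a}{n-1}\,t.$$

*Divergence.* On $D_a$ and $D_{-a}$, the field $y_a$ is constant. On every other $D_b$, both $f_ae_a$ and $g_at/(n-1)$ have divergence $f'(t_a)/\|x\|_\infty$; for the second, use Euler's identity. The first term is continuous across the interfaces. The second is radial, hence tangent to them. So $\operatorname{div}v_a=0$ in distributions. Since $v_a=e_a/\sqrt2$ on $D_a$, the last identity in (1.1) holds for $E=Q_n$.

*Comparison vectors.* Fix $x$, and put $\tilde y_a=(f_ae_a,\lambda_a)\in\mathbb R^{n+1}$. We claim that
$$\Big|\sum c_ay_a\Big|\le\Big|\sum c_a\tilde y_a\Big|\qquad\text{whenever }\sum c_a=0. \tag{5.1}$$
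Put $z=1/(n-1)\le\frac13$, $\alpha=\sum c_ag_a$ and $\beta=\sum c_a(1-t_af_a)$. Since $|t|^2\le n$, the square of the right side of (5.1) minus the square of the left side is at least
$$\big(\tfrac56\alpha+\tfrac14\beta\big)^2-2z\alpha\beta-(z+z^2)\alpha^2.$$
This quadratic form has a positive $\beta^2$ coefficient and determinant $\frac{17}{48}z(1-3z)\ge0$. This proves (5.1).

*Diameter.* By Lemma 5.1, $|\tilde y_a|\le1$ and $|\tilde y_a-\tilde y_{-a}|\le\sqrt2$. For $b\ne\pm a$ we have $\tilde y_a\cdot\tilde y_b=\lambda_a\lambda_b\ge0$. So (5.1) gives $|v_a-v_b|\le1$ for all $a,b$.

*Tameness.* Lemma 5.1 also gives $\sqrt2\lambda_a\le1$ and $0\le2f_af_{-a}\le1$. Choose random signs $\theta_a\in\{\pm1\}$ by one of the following two rules, each with probability $\frac12$.

- The signs are independent, with means $\sqrt2\lambda_a$.
- The $n$ pairs $(\theta_a,\theta_{-a})$ are independent, all means are zero, and $\mathbb E\,\theta_a\theta_{-a}=-2f_af_{-a}$.

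Then $\mathbb E\,\theta_a\theta_b=\tilde y_a\cdot\tilde y_b$ for $a\ne b$, and $\mathbb E\,\theta_a^2\ge|\tilde y_a|^2$. Let $(w_a)$ be a test family. Applying (5.1) to each of its coordinates, and then (3.1), we obtain
$$\Big\|\sum w_av_a^T\Big\|^2\le\tfrac12\sum_{a,b}(\tilde y_a\cdot\tilde y_b)(w_a\cdot w_b)\le\tfrac12\,\mathbb E\Big|\sum\theta_aw_a\Big|^2\le2.$$
So the calibration is tame, and Corollary B follows from Theorem A. ∎

## 6. Proof of Theorem C

Let $F$ have dimension $e$ and codimension $c$. Let $A$ be a competitor for $E\times F$ in $C=C_1\times C_2$. Choose an open set $\Omega$ with $C_1\subset\Omega\Subset U$.

**The projection.** The current $T$ is calibrated in $U\setminus S$, so it is locally mass minimizing there. By interior regularity [Si], almost all of $E$ lies in the set $E_0\subset E\setminus S$ of points near which $E$ is a smooth hypersurface. On $E_0$, the field $v$ is a unit normal.

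Let $W$ be the union of the orbits through $E_0$, and let $p:W\to E_0$ send each orbit to its unique point in $E$. By transversality, $W$ is open and $p$ is $C^1$. The form $\iota_v\,dx$ is invariant under the flow, annihilates $v$, and restricts to the area form of $E_0$. It is therefore the pullback of that area form by $p$. Thus the Jacobian of $p$ is $|v|\le1$.

**Almost every orbit gives a relative cycle.** The coarea formula gives
$$\int_{E_0}\int_{p^{-1}(x)\cap\Omega}|v|^{-1}\,d\mathcal H^1\,d\mathcal H^{n-1}(x)=|W\cap\Omega|<\infty.$$
So, for almost every $x$, the orbit of $x$ is periodic or spends finite time in $\Omega$. In the second case, a half-orbit that stays in $\Omega$ has finite lifetime. As $|v|\le1$, it converges to a point of $S\cap\overline\Omega$.

This last event occurs only for a null set of $x$, by the argument of [L4, Lemma 2.8]. Indeed, given $\delta>0$, cover $S\cap\overline\Omega$ by balls that meet $S$, have diameter less than $\delta$, and have arbitrarily small total boundary area. If $\operatorname{dist}(x,S)>\delta$, such a half-orbit crosses one of the boundary spheres. Since $p$ does not increase the area of hypersurfaces, these $x$ form a null set. Now let $\delta\to0$.

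Hence, for almost every $x\in E_0\cap C_1$, the orbit of $x$ contains a curve $\gamma_x$ through $x$ that is either a simple loop or a compact arc with endpoints on $\partial\Omega$. It meets $E$ only at $x$, transversally, and $\partial\gamma_x$ avoids $E\cup C_1$.

The class $[\gamma_x]\in H_1(U,U\setminus E)$ is nonzero. To see this, mollify $T$. On any given relatively compact open subset of $U$, this gives closed $1$-forms supported arbitrarily near $E$. For small mollification radius, their integral over $\gamma_x$ is $\pm1$, while their integral over a given relative boundary is $0$.

**Slices are competitors.** For such $x$, let $A_x$ be the projection to $V$ of $A\cap(\gamma_x\times V)$. It is relatively closed because $\gamma_x$ is compact. We have
$$\big(A\cap(\gamma_x\times V)\big)\setminus C=\{x\}\times(F\setminus C_2).$$
So $A_x\setminus C_2=F\setminus C_2$, and $A_x\cap C_2$ lies in the projection of
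$$\Sigma_x=A\cap C\cap\big(p^{-1}(x)\times V\big).$$
By the coarea theorem for rectifiable sets [Fe, 3.2.22], $\Sigma_x$ is countably $\mathcal H^e$-rectifiable for almost every $x$, and
$$\int_{E_0}\mathcal H^e(\Sigma_x)\,d\mathcal H^{n-1}(x)\le\mathcal H^{n-1+e}(A\cap C). \tag{6.1}$$
In particular, $A_x$ is an $e$-set for almost every $x\in E_0\cap C_1$.

Let $z$ be a $c$-chain in $V\setminus A_x$ whose boundary avoids $F\cup C_2$. Then $\gamma_x\times z$ avoids $A$, and its boundary avoids $(E\times F)\cup C$. By (2.1),
$$[\gamma_x]\times[z]=0\quad\text{in }H_{c+1}\big(U\times V,\ (U\times V)\setminus(E\times F)\big).$$
Since $[\gamma_x]\ne0$, the Künneth theorem gives $[z]=0$ in $H_c(V,V\setminus F)$. So $A_x$ is a competitor for $F$ in $C_2$, and
$$\mathcal H^e(F\cap C_2)\le\mathcal H^e(A_x\cap C_2)\le\mathcal H^e(\Sigma_x).$$
Integrate over $x\in E_0\cap C_1$. By (6.1) and Lemma 2.2,
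$$\mathcal H^{n-1+e}\big((E\times F)\cap C\big)\le\mathcal H^{n-1+e}(A\cap C).\qquad∎$$
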